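\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ass}[equation]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Phiw}{\Phi_{\mathrm w}}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[H\"older continuity under minimal growth]
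{H\"older continuity of $\omega$-minimizers under minimal generalized Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\omega$-minimizers and quasiminimizers of functionals with
generalized Orlicz growth are locally H\"older continuous as soon as the growth
function is bounded from below by a power $t^p$, $p>1$, for large $t$ and satisfies the usual
conditions in the space variable. Neither the $\Delta_2$- nor the
$\nabla_2$-condition is needed, and the integrand may be merely measurable.
For autonomous energies the lower bound is also necessary. We also obtain Harnack's
inequality for quasiminimizers without the $\Delta_2$-condition.
\end{abstract}

\maketitle

\section{Introduction}

The regularity theory of functionals with generalized Orlicz growth is usually developed under
two assumptions on the growth function $\phi(x,t)$: the quotient
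$\phi(x,t)/t^p$ is almost increasing for some $p>1$, and $\phi(x,t)/t^q$ is almost
decreasing for some $q<\infty$. These are known as (aInc) and (aDec), or as the
$\nabla_2$- and $\Delta_2$-conditions. We show that H\"older continuity
requires neither of them, and we identify the condition that it does require.

The theory was modelled on the variable exponent energy $t^{p(x)}$ and the double phase energy
$t^p+a(x)t^q$, see e.g.\ \cite{BarCM15}. In the general case, H\"older continuity of
quasiminimizers was proved by Harjulehto, H\"ast\"o and Toivanen \cite{HarHT17}.
The continuity assumption in $x$ can be relaxed if the solution has additional
integrability \cite{BenHHK21,HasO23,Ok20}. For the two model energies it has recently been
replaced by conditions of Muckenhoupt type \cite{AdaBD26,AdaDKO26}.
All these works concern doubling energies, and much less is known otherwise.
Harjulehto, H\"ast\"o and Juusti \cite{HarHJ23} proved Harnack's inequality for
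minimizers of non-doubling energies whose lower growth rate exceeds the dimension; in that
range H\"older continuity comes from the Sobolev embedding.
Mascolo, Nastasi and Pacchiano Camacho \cite{MasNP26} proved local
boundedness of vectorial minimizers under a weakened form of the doubling condition.

Anzellotti \cite{Anz83} introduced $\omega$-minimizers, which minimize the energy in cubes of side
$r$ up to a factor $1+\omega(r)$. Their H\"older continuity is due to
Dolcini, Esposito and Fusco \cite{DolEF96} and Esposito and Mingione \cite{EspM99} for
$p$-growth, and to Ok \cite{Ok17} for double phase and Orlicz growth.
The result closest to ours is the main theorem of Harjulehto, H\"ast\"o and Lee \cite{HarHL21}.
It treats generalized Orlicz growth under (A0), (aInc) and the version (aDec)$^\infty$ of (aDec) for large $t$,
for integrands which are continuous in $u$ and $\nabla u$, assuming (A1), or (A1-$n$) and bounded $u$.

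We consider the functional
\[
\F(u,A):=\int_A F(x,u,\nabla u)\,dx,
\]
where $F:\Omega\times\R\times\R^n\to[0,\infty]$ satisfies
\begin{equation}\label{eq:F}
\phi(x,\nu|z|)\le F(x,t,z)\le \phi(x,N|z|)+\Lambda
\end{equation}
with $0<\nu\le1\le N$ and $\Lambda\ge1$. Beyond this we only assume that $F(\cdot,v,z)$ is
measurable for measurable $v$ and $z$, as is the case for Borel and for Carath\'eodory functions.
Our growth condition is
\begin{itemize}
\item[(G)$_p$] there exists $c>0$ such that $\phi(x,t)\ge ct^p-1$ for a.e.\ $x\in\Omega$ and all $t\ge0$.
\end{itemize}
The remaining conditions are recalled in Section~\ref{sect:phi}. For $s\in[1,\infty]$ we define
$s_*$ by $\frac1{s_*}=\frac1n+\frac1s$, so that $s_*=n$ when $s=\infty$.

\begin{thm}\label{thm:main}
Let $\phi\in\Phiw(\Omega)$ satisfy {\rm(A0)} and {\rm(G)}$_p$ for some $p>1$, and let $u$ be an
$\omega$-minimizer or a local quasiminimizer of $\F$. Suppose that $\phi$ satisfies {\rm(A1)}, or that
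$u\in L^s_\loc(\Omega)$ and $\phi$ satisfies {\rm(A1-$s_*$)} for some $s\in[1,\infty]$.
Then $u\in C^{0,\alpha}_\loc(\Omega)$. The exponent $\alpha>0$ depends only on $n$, $p$, $\nu$, $N$,
the constants $\beta$ and $L$ of $\phi$, and the quasiminimizing constant.
\end{thm}

Compared with \cite{HarHL21}, the upper growth condition and the continuity of $F$ have been removed,
(aInc) has been weakened to (G)$_p$, and finite $s$ is allowed. The structure condition
$\nu\phi\le F\le N(\phi+\Lambda)$ used there implies \eqref{eq:F} with other constants, and
without doubling \eqref{eq:F} is more general.
For instance, the theorem covers $t^{p(x)}$ with unbounded $p$, provided that $\inf p>1$ and $\frac1p$ is
$\log$-H\"older continuous. It also covers the convex function with slope $1$ on $[0,t_0]$ and slope $t_k^2$ on
$[t_k,t_{k+1}]$, where $t_k=2^{2^k}$, which satisfies (G)$_2$ but neither (aInc) nor (aDec)$^\infty$.
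The growth condition cannot be weakened any further:

\begin{thm}\label{thm:sharp}
Let $\phi$ be a convex $\Phi$-function independent of $x$, let $F(x,t,z)=\phi(|z|)$ and
$\Omega=(-1,1)^n$. Then all $\omega$-minimizers of $\F$ are locally H\"older continuous if and only if
$\phi$ satisfies {\rm(G)}$_p$ for some $p>1$. The same is true for local quasiminimizers.
\end{thm}

We do not try to improve the conditions in $x$. In particular, our results do not contain the
Muckenhoupt-type results cited above or the $BMO$ case of \cite{HasO23}.
The condition (A1-$n$) is essentially sharp already for the double phase energy \cite{BalDS20}.

The proof follows De Giorgi's scheme, with three changes. First, we use no cut-off
functions in the comparison maps and no hole-filling, which is where doubling normally enters.
Instead we compare $u$ with $\min\{u,\ell\}$ for a barrier $\ell$. A barrier which blows up at the boundary of a cube costs only a
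small fraction of the energy of $u$, and this gives local boundedness
(Section~\ref{sect:sup}). Second, without (aInc) the oscillation need not decay at a given scale.
We show that if it does not, then the energy in $Q_r$ scales almost like
$r^{n-1}$. This leads to a Morrey type estimate valid for every $\Phi$-function
(Section~\ref{sect:morrey}), and (G)$_p$ is used only to read off a H\"older exponent from it.
Third, we use Ekeland's principle as in \cite{DolEF96,HarHL21}, but with a metric in which every
functional is continuous. It shows that an $\omega$-minimizer coincides with a quasiminimizer
outside a set carrying little of its energy (Section~\ref{sect:omega}).
Harnack's inequality is proved in Section~\ref{sect:inf} and Theorem~\ref{thm:sharp} in Section~\ref{sect:sharp}.

\section{Generalized \texorpdfstring{$\Phi$}{Phi}-functions}\label{sect:phi}

Throughout, $\Omega\subset\R^n$ is a domain and $n\ge2$. Cubes are open and parallel to the axes, and
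$Q_r$ has side length $r$. Cubes $Q_r$, $Q_\rho,\dots$ in the same argument are concentric unless
stated otherwise. We place their center at the origin and write $\|x\|:=2\max_i|x_i|$, so that
$Q_r=\{\|x\|<r\}$. Suprema, infima and oscillations of functions of $x$ are essential ones.
Averages are denoted by $\fint$ or $w_Q$, and $a\lesssim b$ means $a\le Cb$.

Our terminology is that of \cite{HarH19}. A function $\phi:\Omega\times[0,\infty)\to[0,\infty]$ satisfies
(aInc)$_p$ if $\phi(x,t')/t'^p\le L\phi(x,t)/t^p$ for $0<t'<t$.
It is a \emph{weak $\Phi$-function}, $\phi\in\Phiw(\Omega)$, if it is measurable in $x$, increasing and
left-continuous in $t$, satisfies (aInc)$_1$, and
$\phi(x,0)=\phi(x,0^+)=0$ and $\lim_{t\to\infty}\phi(x,t)=\infty$.
We set $\phi^{-1}(x,\tau):=\inf\{t\ge0:\phi(x,t)\ge\tau\}$. The following conditions are required for some
$\beta\in(0,1]$, every ball $B$ and a.e.\ $x,y\in B\cap\Omega$:
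\begin{itemize}
\item[(A0)] $\beta\le\phi^{-1}(x,1)\le\frac1\beta$;
\item[(A1)] $\beta\phi^{-1}(x,\tau)\le\phi^{-1}(y,\tau)$ when $1\le\tau\le|B|^{-1}$;
\item[(A1-$s_*$)] $\phi(x,\beta t)\le\phi(y,t)$ when $1\le t\le|B|^{-1/s_*}$.
\end{itemize}
Note that (A1-$s_*$) implies (A1-$n$), and that (A0) and (aInc)$_p$ imply (G)$_p$.
From now on $\phi\in\Phiw(\Omega)$ satisfies (A0). We speak of \emph{Case I} if it satisfies (A1) and of
\emph{Case II} if it satisfies (A1-$s_*$).

The inverse of $\phi$ is doubling even when $\phi$ is not, so we state our estimates in terms of
\[
\lambda_Q(\tau):=\sup_{x\in Q}\phi^{-1}(x,\tau),\qquad\tau\ge1 .
\]
This is increasing in $\tau$ and in $Q$. By (A0) and (aInc)$_1$,
\begin{equation}\label{eq:lambda}
\beta\le\lambda_Q(1)\le\tfrac1\beta
\quad\text{and}\quad
\lambda_Q(a\tau)\le La\,\lambda_Q(\tau)\quad\text{for }a\ge1.
\end{equation}
If $\phi$ satisfies (aInc)$_p$ with $p\ge1$, then for a.e.\ $x\in Q$ and all $t\ge0$
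\begin{equation}\label{eq:young}
t^p\le\lambda_Q(\tau)^p\Big(1+L\frac{\phi(x,t)}\tau\Big).
\end{equation}
Indeed, if $\lambda_Q(\tau)<t'<t$, then $\tau/t'^p\le\phi(x,t')/t'^p\le L\phi(x,t)/t^p$, and we let
$t'\to\lambda_Q(\tau)$. The conditions (A1) and (A1-$s_*$) are used only through the next lemma.

\begin{lem}\label{lem:key}
There exists $\beta_0=\beta_0(n,\beta,L)\in(0,1]$ with the following property. Let $Q\subset\Omega$ be a cube
of side $r$, $\tau\ge1$ and $0\le t\le\lambda_Q(\tau)$. Assume that $\tau|Q|\le1$ in Case~I and
$t\,r^{1+n/s}\le1$ in Case~II. Then $\phi(x,\beta_0t)<\tau$ for a.e.\ $x\in Q$.
\end{lem}

\begin{proof}
Let $B$ be the ball circumscribed about $Q$, so that $|B|=c_n|Q|$ with $c_n\ge1$, and put
$\beta_0:=\beta^2/(2Lc_n^2)$. In Case I we apply (A1) at the level $\tau/c_n$ if $\tau\ge c_n$, and (A0) otherwise.
By \eqref{eq:lambda}, both give $\phi^{-1}(x,\tau)\ge\beta^2\lambda_Q(\tau)/(Lc_n)>\beta_0t$.

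In Case II, $t':=t/(2c_n^2)$ satisfies $t'\le|B|^{-1/s_*}$ and $t'<\lambda_Q(\tau)$. Hence $\phi(y,t')<\tau$ for $y$ in
a subset of $Q$ of positive measure. Then $\phi(x,\beta t')<\tau$ by (A1-$s_*$) if $t'\ge1$, and by (A0) if $t'<1$.
\end{proof}

\section{Quasiminimizers}\label{sect:quasi}

\begin{defn}
Let $u\in W^{1,1}_\loc(\Omega)$ satisfy $\F(u,\Omega')<\infty$ for all $\Omega'\Subset\Omega$. We call $u$
\begin{itemize}
\item[(i)] a \emph{local quasiminimizer}, with constant $K_0\ge1$, if
$\F(u,\{u\ne v\})\le K_0\F(v,\{u\ne v\})$ for all open $\Omega'\Subset\Omega$ and $v\in u+W^{1,1}_0(\Omega')$;
\item[(ii)] an \emph{$\omega$-minimizer} if $\F(u,Q_r)\le(1+\omega(r))\F(v,Q_r)$ for all $Q_r\Subset\Omega$ and
$v\in u+W^{1,1}_0(Q_r)$, where $\omega\ge0$ is increasing and concave with $\omega(0^+)=0$.
In this case we set $K_0:=1$.
\end{itemize}
\end{defn}

Under the assumptions of \cite{HarHL21}, every $u\in W^{1,\phi}_\loc(\Omega)$ has locally finite energy, so
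the minimizers considered there are included. For quasiminimizers we also prove Harnack's inequality.
It goes back to DiBenedetto and Trudinger \cite{DiBT84} for $p$-growth, and is proved in
\cite[Theorem~4.1]{HarHL21} under the additional assumption (aDec)$^\infty$.

\begin{thm}[Harnack's inequality]\label{thm:Harnack}
Let $\phi\in\Phiw(\Omega)$ satisfy {\rm(A0)} and {\rm(aInc)}$_p$ for some $p>1$, and let $u\ge0$ be a local
quasiminimizer of $\F$. Suppose that $\phi$ satisfies {\rm(A1)}, or that $u$ is bounded and $\phi$ satisfies
{\rm(A1-$n$)}. If $Q_{2r}\Subset\Omega$ and $\F(u,Q_{2r})+|Q_{2r}|\le1$, then
\[
\sup_{Q_r}u\lesssim\inf_{Q_r}u+\lambda_{Q_{2r}}(\Lambda)\,r .
\]
The constant depends only on $n,p,\beta,L,\nu,N,K_0$ and, in the case {\rm(A1-$n$)}, on $\|u\|_\infty$.
\end{thm}

We write $f_v:=F(\cdot,v,\nabla v)+1$. Both minimizing properties are preserved when $F$ is replaced by $F+1$.
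Note that $f_v=f_{v'}$ a.e.\ in $\{v=v'\}$. Let $\lambda_0\ge1$ be such that $\phi(x,\lambda_0)\ge\Lambda$;
the value $2L\Lambda/\beta$ works a.e.\ in $\Omega$, and $1+\lambda_Q(\Lambda)$ works a.e.\ in $Q$.
With $K:=\max\{1/\nu,6K_0LN\}$, it follows from \eqref{eq:F} and (aInc)$_1$ that
\begin{equation}\label{eq:fv}
1+\phi(x,|\nabla v|/K)\le f_v
\quad\text{and}\quad
2K_0f_v\le\phi\big(x,K\max\{|\nabla v|,\lambda_0\}\big).
\end{equation}
We now isolate the properties of quasiminimizers that we use.

\begin{ass}\label{ass}
$Q_0\subset\Omega$ is a cube of side $r_0$, $K,\lambda_0,M_0\ge1$, and $w\in W^{1,1}(Q_0)$ and $f\in L^1(Q_0)$ satisfy:
\begin{itemize}
\item[(a)] $1+\phi(x,|\nabla w|/K)\le f\le\phi(x,K\max\{|\nabla w|,\lambda_0\})$ and $\int_{Q_0}f\,dx\le1$;
\item[(b)] if $v\in w+W^{1,1}_0(Q_0)$ and $\inf_{Q_0}w\le v\le\sup_{Q_0}w$, then
\[
\int_{\{v\ne w\}}f\,dx\le\int_{\{v\ne w\}}\phi\big(x,K\max\{|\nabla v|,\lambda_0\}\big)\,dx;
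\]
\item[(c)] either we are in Case I, and $M_0=1$, or we are in Case II, and
$\osc_{Q_0}w\le M_0r_0^{-n/s}$ and $K\lambda_0r_0\le\beta_0$.
\end{itemize}
\end{ass}

By \eqref{eq:fv}, (a) and (b) hold for $(u,f_u)$ if $u$ is a local quasiminimizer, $Q_0\Subset\Omega$ and $\int_{Q_0}f_u\,dx\le1$.
Note that (a) forces $r_0\le1$, and that the assumption is unchanged if $w$ is replaced by $k\pm w$, $k\in\R$.
In Sections~\ref{sect:sup}--\ref{sect:morrey}, \emph{constants depend only on $n$, $\beta$, $L$, $K$ and $M_0$},
on $p$ when (aInc)$_p$ is assumed, and on the parameters explicitly mentioned.

Let $Q\subset Q_0$ be a cube and let $\ell\ge\inf_{Q_0}w$ be locally Lipschitz in $Q$ with
$(w-\ell)_+\in W^{1,1}_0(Q)$. Then (b) with $v=w-(w-\ell)_+$ gives the \emph{barrier inequality}
\begin{equation}\label{eq:barrier}
\int_{Q\cap\{w>\ell\}}f\,dx\le\int_{Q\cap\{w>\ell\}}\phi\big(x,K\max\{|\nabla\ell|,\lambda_0\}\big)\,dx .
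\end{equation}
From the lower bound for $f$ in (a) and \eqref{eq:young} with $p=1$ we obtain
\begin{equation}\label{eq:grad}
|\nabla w|\lesssim\lambda_Q(\tau)\Big(1+\frac f\tau\Big)\quad\text{a.e.\ in }Q,\text{ for every }\tau\ge1.
\end{equation}
In particular $|\nabla w|\lesssim f$. Finally, for $Q_r\subset Q_0$ we write
\[
e(r):=\fint_{Q_r}f\,dx,\qquad
M(r):=\osc_{Q_r}w+\lambda_0r,\qquad
D(r):=r\big(\lambda_{Q_r}(e(r))+\lambda_0\big).
\]

\section{Estimating the essential supremum}\label{sect:sup}

The first two lemmas use no minimizing property. In them, $Q\subset\Omega$ is a cube, $w\in W^{1,1}(Q)$,
$1+\phi(x,|\nabla w|/K)\le f$ and $\int_Qf\,dx\le1$, and level sets are taken in $Q$.
We begin with a weak-type Sobolev inequality, proved by the usual telescoping and stopping time argument.

\begin{lem}\label{lem:level}
There exists $c_1>0$ with the following property. Let $k\in\R$, $\Delta>0$ and
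$a:=|\{w>k\}|\in(0,\frac12|Q|]$. Assume that $c_1\Delta a^{-1/n}\ge1$ and, in Case~II, that $\Delta a^{1/s}\le M_0$. Then
\[
\int_{\{w>k+\Delta\}}\phi\big(x,c_1\Delta a^{-1/n}\big)\,dx\le\int_{\{k<w<k+\Delta\}}f\,dx .
\]
\end{lem}

\begin{proof}
Let $h:=\min\{(w-k)_+,\Delta\}$ and $g:=f\chi_{\{k<w<k+\Delta\}}$. Consider the dyadic subcubes of $Q$ with side
less than $2(2a)^{1/n}$. The largest ones have measure at least $2a$, so the average of $h$ over each of them is at most $\Delta/2$.
For a.e.\ $x\in\{w>k+\Delta\}$, the averages of $h$ over the successive cubes $P_0\supset P_1\supset\dots$ of this family containing $x$
tend to $\Delta$. By the Poincar\'e inequality,
\[
\frac\Delta2\le\sum_{i\ge0}|h_{P_{i+1}}-h_{P_i}|\le C(n)\,a^{1/n}\sum_{i\ge0}2^{-i}\fint_{P_i}|\nabla h|\,dy .
\]
Thus $\{w>k+\Delta\}$ is covered, up to a null set, by the maximal cubes $P$ of the family with
$\fint_P|\nabla h|\,dy\ge c(n)\Delta a^{-1/n}$. These cubes are disjoint.

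Fix such a $P$ and let $\tau:=\fint_Pg\,dy$. Since $|\nabla h|\lesssim g$, we have $\tau\gtrsim\Delta a^{-1/n}\ge1/c_1$,
so $\tau\ge1$ if $c_1$ is small. By \eqref{eq:grad}, $\Delta a^{-1/n}\lesssim\lambda_P(\tau)$.
Hence $t:=c_1\Delta a^{-1/n}/\beta_0\le\lambda_P(\tau)$ for small $c_1$.
Moreover $\tau|P|\le1$, and in Case II the side $r$ of $P$ satisfies
$t\,r^{1+n/s}\lesssim c_1\Delta a^{1/s}\le c_1M_0$.
So for small $c_1$ Lemma~\ref{lem:key} gives $\int_P\phi(x,\beta_0t)\,dx\le\tau|P|=\int_Pg\,dx$. We sum over $P$.
\end{proof}

The next lemma takes the place of hole-filling. The gain in Lemma~\ref{lem:level} occurs inside $\phi$,
and so it can absorb the constant $K$.

\begin{lem}\label{lem:cost}
There exists $c_2>0$ with the following property. Let $Q=Q_R$, $0<\rho<R$, $\delta:=R-\rho$, $\Delta\ge\lambda_0\delta$ and $k\in\R$.
In Case~II assume that $\|(w-k)_+\|_{L^s(Q)}\le M_0$. Define
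\[
\ell(x):=k+2\Delta\max\Big\{1,\frac\delta{R-\|x\|}\Big\}^n
\quad\text{and}\quad
\epsilon:=\frac1\delta\bigg(\frac1\Delta\int_Q(w-k)_+\,dx\bigg)^{1/n}.
\]
If $\epsilon\le c_2$, then $(w-\ell)_+\in W^{1,1}_0(Q)$ and
\[
\int_{\{w>\ell\}}\phi\big(x,K\max\{|\nabla\ell|,\lambda_0\}\big)\,dx\lesssim\epsilon\int_{\{w>k\}}f\,dx .
\]
\end{lem}

\begin{proof}
We may assume that $\epsilon>0$. By differentiation and $\lambda_0\le\Delta/\delta$,
\begin{equation}\label{eq:slope}
\max\{|\nabla\ell|,\lambda_0\}\le4n\,\frac\Delta\delta\Big(\frac{\ell-k}{2\Delta}\Big)^{1+1/n}.
\end{equation}
In $\{w>\ell\}$, both $|\nabla\ell|$ and $(w-\ell)/(R-\|x\|)$ are therefore bounded by a multiple of $(w-k)^{1+1/n}$,
which is integrable by the Sobolev embedding. Hence $(w-\ell)_+\in W^{1,1}(Q)$ and
$(w-\ell)_+/\operatorname{dist}(\cdot,\partial Q)\in L^1(Q)$, so that $(w-\ell)_+\in W^{1,1}_0(Q)$.

For $i\ge0$ let $l_i:=k+2^i\Delta$ and $a_i:=|\{w>l_i\}|$. By Chebyshev's inequality,
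$a_i\le2^{-i}(\epsilon\delta)^n\le\frac12|Q|$, and in Case II also $2^i\Delta a_i^{1/s}\le M_0$ if $a_i>0$. The numbers
$t_i:=c_12^{i(1+1/n)}\Delta/(\epsilon\delta)$ satisfy $1\le t_i\le c_12^i\Delta a_i^{-1/n}$ when $c_2\le c_1$.
Lemma~\ref{lem:level} with $k$ and $\Delta$ replaced by $l_i$ and $2^i\Delta$ gives
\[
\int_{\{w>l_{i+1}\}}\phi(x,t_i)\,dx\le\int_{\{l_i<w<l_{i+1}\}}f\,dx ;
\]
this is trivial if $a_i=0$.
The set $\{w>\ell\}$ is the union of the sets $\{w>\ell\}\cap\{l_{i+1}\le\ell<l_{i+2}\}\subset\{w>l_{i+1}\}$.
In the $i$th of them, $K\max\{|\nabla\ell|,\lambda_0\}\le C\epsilon t_i$ by \eqref{eq:slope}.
If $Cc_2\le1$, then $\phi(x,C\epsilon t_i)\le LC\epsilon\,\phi(x,t_i)$ by (aInc)$_1$. The claim follows by summing over $i$.
\end{proof}

\begin{prop}\label{prop:sup}
If Assumption~\ref{ass} holds and $Q_r\subset Q_0$, then $M(r/2)\lesssim D(r)$.
In Case~II the two inequalities in {\rm(c)} may be replaced by their consequence $\|w-w_{Q_r}\|_{L^s(Q_r)}\le M_0$.
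\end{prop}

\begin{proof}
Write $e:=e(r)$, $\lambda:=\lambda_{Q_r}(e)$ and $T:=\Gamma D(r)$, with $\Gamma\ge1$ to be chosen. For $j\ge0$ set
\begin{gather*}
r_j:=\tfrac r2(1+2^{-j}),\qquad k_j:=w_{Q_r}+2T(1-2^{-j}),\\
Y_j:=\int_{Q_{r_j}}(w-k_j)_+\,dx,\qquad E_j:=\int_{Q_{r_j}\cap\{w>k_j\}}f\,dx,\qquad
X_j:=\frac1{r^n}\Big(\frac{Y_j}T+\frac{E_j}{\Gamma e}\Big).
\end{gather*}
The Poincar\'e inequality and \eqref{eq:grad} give $Y_0\lesssim\lambda r^{n+1}$. Thus $X_0\lesssim1/\Gamma$.

Suppose that $4^jX_j^{1/n}\le c$ for a sufficiently small constant $c$. We use Lemma~\ref{lem:cost} with
$R=r_j$, $\rho=r_{j+1}$, $k=k_j$ and $\Delta=2^{-j-1}T$. Then $\delta=2^{-j-2}r\le\Delta/\lambda_0$,
$\epsilon\lesssim4^jX_j^{1/n}$, and $\ell=k_{j+1}$ in $Q_{r_{j+1}}$. With \eqref{eq:barrier} we obtain
\[
E_{j+1}\lesssim4^jX_j^{1/n}E_j .
\]
Next, $a:=|Q_{r_{j+1}}\cap\{w>k_{j+1}\}|\le2^jX_jr^n\le\frac12|Q_{r_{j+1}}|$. By the H\"older and
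Sobolev--Poincar\'e inequalities and \eqref{eq:grad},
\[
Y_{j+1}\lesssim a^{1/n}\int_{Q_{r_{j+1}}\cap\{w>k_{j+1}\}}|\nabla w|\,dx
\lesssim a^{1/n}\lambda\Big(a+\frac{E_j}e\Big).
\]
Since $T\ge\Gamma\lambda r$, the two estimates yield $X_{j+1}\le C4^jX_j^{1+1/n}$ with $C$ independent of $\Gamma$.

Choose $\Gamma$ so that $X_0^{1/n}\le\min\{c,4^{-n}/C\}$. By induction, $X_j\le4^{-nj}X_0$ for all $j$.
Hence $w\le w_{Q_r}+2T$ a.e.\ in $Q_{r/2}$. The same argument applies to $-w$.
\end{proof}

Now that $w$ is locally bounded, we may use Lipschitz barriers. The differential inequality at the end of the next proof is a classical device, see
\cite[Chapter~2]{LadU68}.

\begin{lem}\label{lem:lip}
There exists $c_0\in(0,1)$ with the following property. Let Assumption~\ref{ass} hold, $Q_R\subset Q_0$ and $0<8\rho\le R$. Let
\[
\lambda_0\le t\le\frac{c_0}R\osc_{Q_{R/2}}w
\quad\text{and}\quad
k\ge\max\Big\{\sup_{Q_{4\rho}}w-\frac{\rho t}4,\ \inf_{Q_0}w\Big\}.
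\]
Then the set $A:=Q_{2\rho}\cap\{w>k\}$ satisfies
\[
\sup_{Q_\rho}w-k\lesssim t|A|^{1/n}\quad\text{and}\quad\int_Af\,dx\le(4\rho)^ne(R).
\]
If $\phi$ satisfies {\rm(aInc)}$_p$, then also $\int_A|\nabla w|^p\,dx\lesssim\rho^nt^p$.
\end{lem}

\begin{proof}
Let $t':=Kt/\beta_0$. By Proposition~\ref{prop:sup}, $t\lesssim c_0(\lambda_{Q_R}(e(R))+\lambda_0)$, and $\lambda_0\le t$.
So $t'\le\lambda_{Q_R}(e(R))$ if $c_0$ is small. In Case II we also arrange that $t'R^{1+n/s}\le Kc_0M_0/\beta_0\le1$.
Let $\tau$ be the smallest of the numbers $\min\{2^i,e(R)\}$, $i\ge0$, with $\lambda_{Q_R}(\tau)\ge t'$.
Then $\lambda_{Q_R}(\tau)\lesssim t$ by \eqref{eq:lambda}. Since $\tau|Q_R|\le1$, Lemma~\ref{lem:key} gives
$\phi(x,Kt)<\tau$ a.e.\ in $Q_R$.

For $\rho'\in\{\rho,2\rho\}$ and $h\ge0$, let $\ell:=k+h+\frac t2(\|x\|-\rho')_+$ and $U:=Q_{2\rho'}\cap\{w>\ell\}$.
Then $|\nabla\ell|\le t$, and $\ell\ge w$ near the boundary of $Q_{2\rho'}$. By \eqref{eq:barrier} and \eqref{eq:young},
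\[
\int_Uf\,dx\le\tau|U|\quad\text{and}\quad\int_U|\nabla w|^p\,dx\lesssim t^p|U|,
\]
where $p=1$ is always allowed. For $\rho'=2\rho$ and $h=0$ we have $A\subset U$, and the last two claims follow.

For $\rho'=\rho$ we write $U=U_h\subset A$ and $y(h):=\int_{U_h}(w-\ell)\,dx$. Then $y'(h)=-|U_h|$ for a.e.\ $h$, and
the Sobolev inequality gives
\[
y(h)\lesssim|U_h|^{1/n}\int_{U_h}|\nabla(w-\ell)|\,dx\lesssim t|U_h|^{1+1/n}.
\]
Thus $(y^{1/(n+1)})'\le-ct^{-n/(n+1)}$ as long as $y>0$, and $y(0)\lesssim t|A|^{1+1/n}$.
It follows that $y(h)=0$ for some $h\lesssim t|A|^{1/n}$. This is the first claim.
\end{proof}

\section{Estimating the essential infimum}\label{sect:inf}

This section is not needed for Theorem~\ref{thm:main}. With Lemma~\ref{lem:lip} at hand, the arguments are classical:
we use De Giorgi's measure shrinking, and then derive Harnack's inequality from the expansion of positivity
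in the manner of DiBenedetto \cite{DiB89}.

\begin{lem}\label{lem:growth}
Let Assumption~\ref{ass} and {\rm(aInc)}$_p$ hold with $p>1$. There exists $\mu\in(0,1)$ such that,
whenever $Q_{8\rho}\subset Q_0$, $w\ge0$ in $Q_{4\rho}$ and $k>0$,
\[
|Q_{2\rho}\cap\{w\ge k\}|\ge4^{-n}|Q_{2\rho}|\quad\Rightarrow\quad\inf_{Q_\rho}w+\lambda_0\rho\ge\mu k .
\]
\end{lem}

\begin{proof}
Let $b:=\inf_{Q_{4\rho}}w$. We may assume that $b<k/2$, so that $\osc_{Q_{4\rho}}w\ge k/2$.
For $0\le j\le J$, with $J$ to be chosen, set $t_j:=c_02^{-j-4}k/\rho$, $k_j:=b+\rho t_j/4<k$ and
$A_j:=Q_{2\rho}\cap\{w<k_j\}$. If $t_J<\lambda_0$, then $\lambda_0\rho>c_02^{-J-4}k$ and we are done.
Otherwise Lemma~\ref{lem:lip} applies to $-w$ with $R=8\rho$, slope $t_j$ and level $-k_j$.

Pick $j<J$ with $|A_j\setminus A_{j+1}|\le(2\rho)^n/J$. The function $\min\{(k_j-w)_+,k_j-k_{j+1}\}$
vanishes in $\{w\ge k\}$, so the Poincar\'e and H\"older inequalities give
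\[
t_j|A_{j+1}|\lesssim\int_{A_j\setminus A_{j+1}}|\nabla w|\,dx\lesssim t_j\rho^nJ^{-1/p'}.
\]
By the first claim of Lemma~\ref{lem:lip}, $k_{j+1}-\inf_{Q_\rho}w\lesssim\rho t_{j+1}J^{-1/(np')}$.
For a large constant $J$ this implies $\inf_{Q_\rho}w\ge\rho t_{j+1}/8\ge c_02^{-J-7}k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Harnack}]
Take $Q_0:=Q_{2r}$ and $\lambda_0:=1+\lambda_{Q_0}(\Lambda)\lesssim\lambda_{Q_0}(\Lambda)$. In the case (A1-$n$) take $s=\infty$ and
$M_0:=\max\{1,\|u\|_\infty\}$; if $2K\lambda_0r>\beta_0$, then $u\le M_0\lesssim\lambda_0r$ and the claim holds.
So we may assume that $(u,f_u)$ satisfies Assumption~\ref{ass}. By a chain of boundedly many cubes, it suffices to prove
$\sup_{Q_R}u\lesssim\inf_{Q_R}u+\lambda_0R$ for every cube with $Q_{50R}\subset Q_0$.

Lemma~\ref{lem:growth}, applied to $u-\inf_{Q_{4\rho}}u$ or $\sup_{Q_{4\rho}}u-u$, gives
$\osc_{Q_\rho}u\le(1-\frac\mu2)\osc_{Q_{4\rho}}u+\lambda_0\rho$. By iteration there exists $\alpha_0>0$ such that
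\begin{equation}\label{eq:oscdecay}
\osc_{Q_{\epsilon\rho}}u\lesssim\epsilon^{\alpha_0}\Big(\osc_{Q_\rho}u+\lambda_0\rho\Big)
\end{equation}
for $\epsilon\in(0,1]$ and all cubes with $Q_{2\rho}\subset Q_0$. In particular we may take $u$ continuous.

Define $\kappa$ by $\mu=2^{-\kappa}$, and let $\delta(x)$ be the distance from $x$ to $\partial Q_{2R}$ in the maximum norm.
We may assume that $\sup_{Q_R}u>0$. Let $y$ maximize $u\delta^\kappa$ over $\overline{Q_{2R}}$ and put $\delta:=\delta(y)\in(0,R]$.
Then $u(y)\delta^\kappa\ge(R/2)^\kappa\sup_{Q_R}u$, and $u\le2^\kappa u(y)$ in the cube $Q_\delta(y)$ centered at $y$.
Write $b(\rho):=\inf_{Q_\rho(y)}u$. By \eqref{eq:oscdecay}, $b(\epsilon\delta)\ge\frac12u(y)-\lambda_0\delta$ for a constant $\epsilon\in(0,1)$.
By Lemma~\ref{lem:growth}, $b(\rho)+2\lambda_0\rho\ge\mu\,(b(\rho/2)+\lambda_0\rho)$ for $\rho<6R$.
We iterate this up to $\rho=2^i\epsilon\delta\in[3R,6R)$. Then $Q_R\subset Q_\rho(y)$, and so
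\[
\inf_{Q_R}u+13\lambda_0R\ge\tfrac12\mu^iu(y)\ge\tfrac12\Big(\frac{\epsilon\delta}{6R}\Big)^\kappa u(y)\gtrsim\sup_{Q_R}u .\qedhere
\]
\end{proof}

\section{Morrey estimates}\label{sect:morrey}

In this section Assumption~\ref{ass} is in force, and no growth condition beyond (aInc)$_1$ is assumed.
We start with a converse of Proposition~\ref{prop:sup}. In Case II the slope of a linear barrier may be too large for
Lemma~\ref{lem:key}, so we use a logarithmic one.

\begin{lem}[Caccioppoli inequality]\label{lem:cacc}
There exists $\theta\in(0,\frac12)$ such that $D(\theta r)\lesssim M(r)$ whenever $Q_{2r}\subset Q_0$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:sup}, $M:=M(r)$ is finite. Let $\kappa:=\beta_0/(4K(M_0+1))$, $\theta:=\frac12\exp(-1/\kappa)$ and
\[
\ell(x):=\inf_{Q_r}w+\kappa M\log_+\frac{\|x\|}{\theta r},\qquad
t(x):=\max\Big\{\frac{2\kappa M}{\max\{\|x\|,\theta r\}},\lambda_0\Big\}.
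\]
Then $\ell\ge w$ in $Q_r\setminus Q_{r/2}$ and $|\nabla\ell|\le t$. In $Q_{\theta r}\setminus\{w>\ell\}$ we have $w=\inf_{Q_r}w$,
so there $\nabla w=0$ and $f\le\phi(x,K\lambda_0)$ a.e. Together with \eqref{eq:barrier} this gives, for $\tau:=\theta^ne(\theta r)$,
\begin{equation}\label{eq:cacc}
\tau r^n=\int_{Q_{\theta r}}f\,dx\le\int_{Q_r}\phi(x,Kt(x))\,dx .
\end{equation}
We claim that $\tau<1$ or $\lambda_{Q_{\theta r}}(\tau)<KM/(\beta_0\theta r)$. By \eqref{eq:lambda} and $M/r\ge\lambda_0\ge1$,
either alternative proves the lemma.

Suppose that both fail. For $\rho=2^{-i}r\in[\theta r,r]$ let $t_\rho:=\max\{4\kappa M/\rho,\lambda_0\}\le M/(\theta r)$.
Then $Kt_\rho/\beta_0\le\lambda_{Q_\rho}(\tau)$ and $\tau|Q_\rho|\le1$.
In Case II, $M\rho^{n/s}\le M_0+1$ and $K\lambda_0\rho\le\beta_0$, so that $(Kt_\rho/\beta_0)\rho^{1+n/s}\le1$.
By Lemma~\ref{lem:key}, $\phi(x,Kt_\rho)<\tau$ a.e.\ in $Q_\rho$. Every $x\in Q_r$ lies in such a cube $Q_\rho$ with
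$\rho\le2\max\{\|x\|,\theta r\}$, and then $t(x)\le t_\rho$. Hence $\phi(x,Kt(x))<\tau$ a.e.\ in $Q_r$, contrary to \eqref{eq:cacc}.
\end{proof}

Trivially, $e(\rho)\le(r/\rho)^ne(r)$ for $\rho<r$. The next lemma says that the exponent $n$ improves to almost $1$
unless the oscillation decays.

\begin{lem}\label{lem:decay}
For every $\eta>0$ there exist $J\in\N$ and $\sigma\in(0,1)$ such that, whenever $Q_{2r}\subset Q_0$,
\[
M(2^{-J}r)\le(1-\sigma)M(r)\quad\text{or}\quad e(2^{-J}r)\le2^{J(1+\eta)}e(r).
\]
\end{lem}

\begin{proof}
Let $J=mi_1$, where the integers $m,i_1\ge3$ will be chosen at the end and $2^{-m}\le\theta$. Let $\sigma:=c_02^{-J-4}$.
The constants in this proof do not depend on $m$, $i_1$ or $\eta$.
Write $\rho:=2^{-J}r$, $M:=M(r)$ and $H:=\sup_{Q_r}w$, and assume that $M(\rho)>(1-\sigma)M$. Then
$\osc_{Q_r}w-\osc_{Q_\rho}w+\lambda_0(r-\rho)<\sigma M$, and therefore
\[
\lambda_0r\le2\sigma M,\qquad\osc_{Q_\rho}w\ge\tfrac12M,\qquad\sup_{Q_\rho}w\ge H-\sigma M .
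\]
The same holds for $-w$. Replacing $w$ by $-w$ if necessary, we may assume that $w\le H-\frac12\osc_{Q_r}w$ in at least half of $Q_{2\rho}$.
For $0\le j\le J$ set
\[
R_j:=2^j\rho,\qquad t_j:=\frac{c_0M}{2R_j},\qquad k_j:=H-\frac{\rho t_j}4,\qquad A_j:=Q_{2\rho}\cap\{w>k_j\}.
\]
Then $t_j\ge\lambda_0$ and $k_j\ge H-\frac12\osc_{Q_r}w$. For $j\ge3$, Lemma~\ref{lem:lip} applies with $R=R_j$, $t=t_j$ and $k=k_j$.
Since $\sup_{Q_\rho}w-k_j\ge\rho t_j/4-\sigma M\ge\rho t_j/8$, it gives
\begin{equation}\label{eq:Aj}
|A_j|\gtrsim\rho^n\quad\text{and}\quad\int_{A_j}f\,dx\lesssim\rho^ne(R_j)\qquad(3\le j\le J).
\end{equation}

Let $j=im$ with $2\le i\le i_1-1$, and let $S_j:=A_j\setminus A_{j+1}$. The function
$\min\{(w-k_j)_+,k_{j+1}-k_j\}$ vanishes in half of $Q_{2\rho}$ and equals $\rho t_j/8$ in $A_{j+1}$.
We apply the Poincar\'e inequality to it, and then \eqref{eq:grad} in $Q_{R_{j-m}}$ with $\tau=e(R_{j-m})$. By \eqref{eq:Aj},
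\[
t_j\rho^n\lesssim\int_{S_j}|\nabla w|\,dx\lesssim\frac{D(R_{j-m})}{R_{j-m}}\Big(|S_j|+\rho^n\frac{e(R_j)}{e(R_{j-m})}\Big).
\]
Since $R_{j-m}\le\theta r$, Lemma~\ref{lem:cacc} shows that $D(R_{j-m})/R_{j-m}\lesssim M/R_{j-m}\lesssim2^mt_j$.
Thus there is a constant $c_3>0$ such that
\[
c_32^{-m}\le\frac{|S_j|}{\rho^n}+\frac{e(R_j)}{e(R_{j-m})}.
\]
The sets $S_j$ are disjoint subsets of $Q_{2\rho}$, so the first term on the right exceeds $c_32^{-m-1}$ for at most $2^{n+m+1}/c_3$ values of $i$.
Fix $m$ so large that $2/c_3\le2^{m\eta/2}$. Then
\[
e(R_{(i-1)m})\le2^{m(1+\eta/2)}e(R_{im})
\]
for all $i\in\{1,\dots,i_1\}$ with at most $i_0:=2+2^{n+m+1}/c_3$ exceptions. For the exceptional $i$ we use
$e(R_{(i-1)m})\le2^{mn}e(R_{im})$. Multiplying these inequalities, we get
$e(\rho)\le2^{J(1+\eta/2)+mni_0}e(r)$. The second alternative follows when $i_1\ge2ni_0/\eta$.
\end{proof}

The two alternatives can be combined into one almost monotone quantity. For $\eta>0$ and $\gamma\in(0,1]$ define
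\[
\Psi(r,\tau):=r\big(\lambda_{Q_r}(\tau)+\lambda_0\big)\big(r^{1+\eta}\tau\big)^\gamma .
\]
This function is increasing in both variables, and $\Psi(r,2\tau)\le4L\Psi(r,\tau)$ by \eqref{eq:lambda}.

\begin{thm}[Morrey type estimate]\label{thm:morrey}
Let Assumption~\ref{ass} hold. For every $\eta>0$ there exists $\gamma\in(0,1]$ such that
\[
\Psi(\rho,e(\rho))\lesssim\Psi(r,e(r))\quad\text{whenever }Q_r\subset Q_0\text{ and }0<\rho\le r .
\]
The exponent $\gamma$ and the implicit constant depend only on $n,\beta,L,K,M_0$ and $\eta$.
\end{thm}

\begin{proof}
Take $J$ and $\sigma$ from Lemma~\ref{lem:decay} and $\gamma$ with $(1-\sigma)2^{Jn\gamma}\le1$.
Let $Z(R):=M(R)(R^{1+\eta}e(R))^\gamma$ and $r_i:=2^{-iJ-1}r$, $i\ge0$. We claim that $Z(r_{i+1})\le Z(r_i)$.
In the first alternative of the lemma this follows from $e(r_{i+1})\le2^{Jn}e(r_i)$ and the choice of $\gamma$.
In the second, neither factor of $Z$ increases. Hence, by Proposition~\ref{prop:sup},
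$Z(r_i)\le Z(r/2)\lesssim\Psi(r,e(r))$ for all $i$.

If $\rho\le\theta r/2$, choose $i$ with $r_{i+1}<\rho/\theta\le r_i$. Then $D(\rho)\lesssim M(r_i)$ by Lemma~\ref{lem:cacc}, and
$e(\rho)\lesssim e(r_i)$. So $\Psi(\rho,e(\rho))\lesssim Z(r_i)$. If $\rho>\theta r/2$, the claim follows from $e(\rho)\lesssim e(r)$.
\end{proof}

\section{Continuity of \texorpdfstring{$\omega$}{omega}-minimizers}\label{sect:omega}

We use Ekeland's principle in the following form, see \cite{Eke74} or \cite[Theorem~5.6]{Giu03}.

\begin{lem}[Ekeland's variational principle]\label{lem:ekeland}
Let $(X,d)$ be a complete metric space and $\E:X\to[0,\infty)$ be lower semicontinuous. If $\E(v)\le\inf_X\E+\delta$ with $\delta>0$,
then there exists $w\in X$ such that $\E(w)\le\E(v)$, $d(v,w)\le3\delta$ and $\E(w)\le\E(v')+\frac13d(v',w)$ for all $v'\in X$.
\end{lem}

In control theory, Ekeland \cite{Eke74} took as the distance between two functions the measure of the set where they differ.
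We weight this set by the energies of both functions. The $L^\infty$-constraint in the next lemma is used as in \cite{HarHL21,Ok17}.

\begin{lem}\label{lem:replace}
Let $Q\subset\Omega$ be a cube, $v\in W^{1,1}(Q)$, $f_v\in L^1(Q)$ and $\delta>0$. Suppose that
$\int_Qf_v\,dx\le\int_Qf_{v'}\,dx+\delta$ for all $v'$ in
\[
X:=\big\{v'\in v+W^{1,1}_0(Q):\ \inf\nolimits_Qv\le v'\le\sup\nolimits_Qv,\ f_{v'}\in L^1(Q)\big\}.
\]
Then there exists $w\in X$ such that $\int_Qf_w\,dx\le\int_Qf_v\,dx$,
\[
\int_{\{v\ne w\}}f_v\,dx\le3\delta,\quad\text{and}\quad
\int_{\{v'\ne w\}}f_w\,dx\le2\int_{\{v'\ne w\}}f_{v'}\,dx\quad\text{for all }v'\in X .
\]
\end{lem}

\begin{proof}
Define $\E(v'):=\int_Qf_{v'}\,dx$ and
\[
d(v_1,v_2):=\int_{\{v_1\ne v_2\}}(f_{v_1}+f_{v_2})\,dx .
\]
Since $f_{v_1}=f_{v_2}$ a.e.\ in $\{v_1=v_2\}$, the integrand $(f_{v_1}+f_{v_2})\chi_{\{v_1\ne v_2\}}$ satisfies the triangle inequality a.e. Further,
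\[
|\{v_1\ne v_2\}|+\|f_{v_1}-f_{v_2}\|_{L^1}+\|\nabla v_1-\nabla v_2\|_{L^1}\lesssim d(v_1,v_2),
\]
because $1+|\nabla v_i|\lesssim f_{v_i}$. So $d$ is a metric on $X$ and $\E$ is continuous.

To prove completeness, it suffices to show that a sequence with $\sum_kd(v_k,v_{k+1})<\infty$ converges.
It converges in $W^{1,1}(Q)$ to some $v_\infty\in v+W^{1,1}_0(Q)$ with $\inf_Qv\le v_\infty\le\sup_Qv$.
The sets $B_k:=\bigcup_{j\ge k}\{v_j\ne v_{j+1}\}$ decrease and $|B_k|\to0$. A.e.\ outside $B_k$ we have $v_k=v_\infty$ and hence $f_{v_k}=f_{v_\infty}$.
Thus the $L^1$-limit of the Cauchy sequence $(f_{v_k})$ is $f_{v_\infty}$. So $v_\infty\in X$ and
\[
d(v_k,v_\infty)\le\|f_{v_k}-f_{v_\infty}\|_{L^1}+2\int_{B_k}f_{v_\infty}\,dx\to0 .
\]

Let $w$ be given by Lemma~\ref{lem:ekeland}. The first two claims are immediate. In
$\E(w)\le\E(v')+\frac13d(v',w)$ we cancel the integrals over $\{v'=w\}$ and obtain
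$\frac23\int_{\{v'\ne w\}}f_w\,dx\le\frac43\int_{\{v'\ne w\}}f_{v'}\,dx$.
\end{proof}

From now on $u$ is as in Theorem~\ref{thm:main}, $\Omega'\Subset\Omega''\Subset\Omega$ are open, $\lambda_0:=2L\Lambda/\beta$, and $K$ is as in \eqref{eq:fv}.
In Case II we put $M_0:=4$ if $s<\infty$, and $M_0:=\max\{1,\osc_{\Omega''}u\}$ if $s=\infty$.
All cubes have their centers in $\Omega'$ and lie in $\Omega''$.

\begin{lem}\label{lem:approx}
Let $u$ be an $\omega$-minimizer and $\delta\in(0,1)$. There exists $r_1>0$ such that for every $Q_r$ with $r\le r_1$
there is a function $w$ for which $(w,f_w)$ satisfies Assumption~\ref{ass} in $Q_0=Q_{r/2}$, and
\[
\int_{Q_{r/2}}f_w\,dx\le2\int_{Q_r}f_u\,dx,\qquad
\int_{Q_{r/2}\cap\{u\ne w\}}f_u\,dx\le\delta\int_{Q_r}f_u\,dx .
\]
\end{lem}

\begin{proof}
Let $\epsilon_0:=\delta/8$ and $E:=\int_{Q_r}f_u\,dx$. For small $r_1$ we have $E\le\frac12$, $\omega(r)\le\epsilon_0$ and $K\lambda_0r\le\beta_0$.
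We first find $v\in u+W^{1,1}_0(Q_r)$ such that
\begin{equation}\label{eq:v}
\int_{\{v\ne u\}}f_v\,dx\le\epsilon_0E\quad\text{and, in Case II,}\quad\osc_{Q_{r/2}}v\le M_0r^{-n/s}.
\end{equation}
In Case I, and in Case II with $s=\infty$, we take $v=u$. If $s<\infty$, then $\|u\|_{L^s(Q_r)}\to0$ uniformly as $r\to0$.
We apply Lemma~\ref{lem:cost} to $\pm u$ with $f=f_u$, $R=r$, $\rho=r/2$, $k=0$ and $\Delta=r^{-n/s}\ge1\ge\lambda_0r$.
By H\"older's inequality, $\epsilon\le2\|u\|_{L^s(Q_r)}^{1/n}$ in that lemma. For small $r_1$ the function
$v:=\max\{-\ell,\min\{u,\ell\}\}$ therefore satisfies \eqref{eq:v}, by \eqref{eq:fv} and because $|v|\le2\Delta$ in $Q_{r/2}$.

By \eqref{eq:v}, $\int_{Q_r}f_v\,dx\le(1+\epsilon_0)E$. Since $u$ is an $\omega$-minimizer,
$\int_{Q_r}f_{v'}\,dx\ge(1-\epsilon_0)E$ for all $v'\in u+W^{1,1}_0(Q_r)$. This has two consequences. First,
\[
\int_{\{v\ne u\}}f_u\,dx=E-\int_{Q_r}f_v\,dx+\int_{\{v\ne u\}}f_v\,dx\le2\epsilon_0E .
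\]
Second, extending competitors by $v$, we see that Lemma~\ref{lem:replace} applies to $v$ in $Q_{r/2}$ with $2\epsilon_0E$ in place of $\delta$.
Let $w$ be the resulting function. Then $\int_{Q_{r/2}}f_w\,dx\le2E\le1$ and, in $Q_{r/2}$,
\[
\int_{\{u\ne w\}}f_u\,dx\le\int_{\{u\ne v\}}f_u\,dx+\int_{\{v\ne w\}}f_v\,dx\le8\epsilon_0E .
\]
Parts (a) and (b) of Assumption~\ref{ass} follow from Lemma~\ref{lem:replace} and \eqref{eq:fv}; note that (b) is trivial for
competitors of infinite energy. Part (c) follows from \eqref{eq:v}, since $\inf v\le w\le\sup v$ in $Q_{r/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta:=(p-1)/4$, let $\gamma$ be given by Theorem~\ref{thm:morrey}, and write $\Psi_u(r):=\Psi(r,\fint_{Q_r}f_u\,dx)$.
We claim that there exist $r_1>0$ and $C_u$, independent of the center of the cubes, such that
\begin{equation}\label{eq:claim}
\Psi_u(\rho)\le C_u\rho^{-\gamma\eta}\quad\text{for }0<\rho\le r_1 .
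\end{equation}
For fixed $r_1$, note that $\Psi_u(r_1)$ is bounded independently of the center, by \eqref{eq:lambda}.

Suppose first that $u$ is a local quasiminimizer. In Case II with $s<\infty$, the last part of Proposition~\ref{prop:sup}
shows that $u$ is locally bounded. Since (A1-$s_*$) implies (A1-$n$), we may then assume from the start that $s=\infty$.
Thus $(u,f_u)$ satisfies Assumption~\ref{ass} in all small cubes, and \eqref{eq:claim} follows from Theorem~\ref{thm:morrey}.

Suppose next that $u$ is an $\omega$-minimizer. Let $\vartheta\in(0,\frac12]$, and take $r_1$ and $w$ from Lemma~\ref{lem:approx} with $\delta=\vartheta^n$.
For $r\le r_1$,
\[
\fint_{Q_{\vartheta r}}f_u\,dx\le\fint_{Q_{\vartheta r}}f_w\,dx+\fint_{Q_r}f_u\,dx .
\]
We use the monotonicity and doubling of $\Psi$, and Theorem~\ref{thm:morrey} for $w$, to obtain
\[
\Psi_u(\vartheta r)\lesssim\Psi\Big(\vartheta r,\fint_{Q_{\vartheta r}}f_w\,dx\Big)+\Psi_u(r)
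\lesssim\Psi\Big(\frac r2,\fint_{Q_{r/2}}f_w\,dx\Big)+\Psi_u(r)\lesssim\Psi_u(r).
\]
The resulting constant $C_*$ does not depend on $\vartheta$. Fix $\vartheta$ so that $C_*\le\vartheta^{-\gamma\eta}$.
Iteration gives \eqref{eq:claim} for $\rho=\vartheta^kr_1$. The intermediate radii follow, since
$\Psi_u(\rho)\le C(\vartheta)\Psi_u(r)$ for $\vartheta r\le\rho\le r$.

Now let $G(\rho):=\rho\fint_{Q_\rho}|\nabla u|\,dx$ and $\tau:=\fint_{Q_\rho}f_u\,dx$. By \eqref{eq:grad}, $G(\rho)\lesssim\rho\lambda_{Q_\rho}(\tau)$.
By (G)$_p$, \eqref{eq:fv} and H\"older's inequality, $\tau\ge cK^{-p}(G(\rho)/\rho)^p$. Hence \eqref{eq:claim} yields
\[
G(\rho)^{1+p\gamma}\rho^{\gamma(1+\eta-p)}\le C\rho^{-\gamma\eta},
\quad\text{that is,}\quad
\int_{Q_\rho}|\nabla u|\,dx\le C\rho^{n-1+\alpha}\quad\text{with }\alpha:=\frac{\gamma(p-1)}{2(1+p\gamma)} .
\]
By Morrey's theorem \cite[Theorem~7.19]{GilT}, $u\in C^{0,\alpha}_\loc(\Omega')$.

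When $s=\infty$, the exponent so far depends on $\osc_{\Omega''}u$ through $M_0$. But we now know that $u$ is continuous,
so we may repeat the argument in small sets $\Omega''$ where $M_0=1$.
\end{proof}

\section{Necessity of the growth condition}\label{sect:sharp}

The counterexample is a function of one variable. Its derivative blows up almost like $1/|x_1|$ in the ranges where $\phi$ is close to linear,
and varies slowly in the ranges where $\phi(t)/t$ grows quickly.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Since $\phi$ is independent of $x$, it satisfies (A0) and (A1), and sufficiency follows from Theorem~\ref{thm:main}.
Suppose that (G)$_p$ fails for every $p>1$. Then $\liminf_{t\to\infty}\log\phi(t)/\log t\le1$, and in particular $\phi$ is finite.
Let $g(t):=\phi(t)/t$, fix $t_1$ with $g(t_1)>0$, and write $t=t_1e^y$ for $y\ge0$. By convexity,
$V(y):=\log(g(t)/g(t_1))$ is increasing and locally Lipschitz. Moreover $\liminf_{y\to\infty}V(y)/y=0$.

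Let $y_2:=0$, and for $k\ge3$ choose $y_k\ge y_{k-1}+2$ with $V(y_k)\le y_k/k^3$. Let $a$ be the piecewise affine function with $a(y_k)=k$,
so that $a\ge2$ and $0\le a'\le\frac12$. Define
\[
h(y):=\int_0^y\Big(\frac1a+a^2V'\Big)\,dy'\quad\text{and}\quad X(t):=e^{-y-h(y)} .
\]
Then $X$ is a decreasing homeomorphism of $[t_1,\infty)$ onto $(0,1]$. Denote its inverse by $T$ and set
\[
u(x):=U(x_1),\qquad U(x_1):=\int_0^{x_1}T(|\xi|)\,d\xi .
\]

We first estimate the energy. Fix $b\in(0,1]$ and write $\tau:=T(b)=t_1e^{y_*}$ and $a_*:=a(y_*)$. For $y\ge y_*$ let
$z:=V(y)-V(y_*)$ and $W(y):=\exp(-\int_{y_*}^y\frac1a\,dy')$. Then
\[
tX(t)\le b\tau\,We^{-a_*^2z}\quad\text{and}\quad\int_{y_*}^\infty W\,dy\le2a_*,
\]
the latter because $(aW)'\le-W/2$. By the layer-cake formula,
$\int_0^b(T-\tau)\,d\xi=\int_{y_*}^\infty tX\,dy\le2a_*b\tau$, so $u\in W^{1,1}(\Omega)$.
Similarly, for the increasing function $\psi(t):=t(g(t)-g(\tau))=tg(\tau)(e^z-1)$, $t\ge\tau$,
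\[
\int_0^b\psi(T)\,d\xi=\int_\tau^\infty\psi'X\,dt
\le b\phi(\tau)\int_{y_*}^\infty We^{-a_*^2z}\big(e^z-1+e^zV'\big)\,dy
\le b\phi(\tau)\frac{2a_*+1}{a_*^2-1}\le\frac4{a_*}b\phi(\tau).
\]
Here we used $(e^z-1)e^{-a_*^2z}\le(a_*^2-1)^{-1}$ for the first term, and $W\le1$ and the substitution $dz=V'dy$ for the second.
In particular, $u$ has finite energy.

Let $I\subset(-1,1)$ be an interval with $\sup_I|\xi|=b$, and let $\bar t:=\fint_IU'\,d\xi\ge\tau$. Since $\psi(T(\xi))$ is decreasing on $(0,b)$, the average of
$\psi(T(|\xi|))$ over $I$ is at most twice its average over $(0,b)$. As $g$ and $\phi$ are increasing, it follows that
\begin{equation}\label{eq:revJensen}
\fint_I\phi(U')\,d\xi\le g(\tau)\bar t+\frac8{a_*}\phi(\tau)\le\Big(1+\frac8{a_*}\Big)\phi(\bar t).
\end{equation}
The factor is at most $5$ and tends to $1$ as $b\to0$. If instead $b$ stays away from $0$ and $|I|\to0$, then
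$\fint_I\phi(U')\,d\xi/\phi(\bar t)\to1$ uniformly, by the continuity of $T$ and $\phi$.
Passing to a concave majorant, we find an admissible $\omega$ such that $\fint_I\phi(U')\,d\xi\le(1+\omega(|I|))\phi(\bar t)$ for all $I$.

Let $Q=I\times Q'\Subset\Omega$ be a cube and $v\in u+W^{1,1}_0(Q)$. Then $\fint_Q\partial_1v\,dx=\bar t$, so
$\fint_Q\phi(|\nabla v|)\,dx\ge\phi(\bar t)$ by Jensen's inequality. Thus $u$ is an $\omega$-minimizer.
It is also a local quasiminimizer with constant $5$. Indeed, a.e.\ line in the $x_1$-direction meets $\{u\ne v\}$ in a union of intervals at whose endpoints
$u=v$, and we apply \eqref{eq:revJensen} and Jensen's inequality on each interval.

Finally, $h(y_k)\le\int_0^{y_k}\frac1a\,dy+k^2V(y_k)=o(y_k)$. We have $U(X(t))\ge tX(t)=t_1e^{-h(y)}$ and $X(t)\le e^{-y}$.
For every $\alpha>0$, therefore,
\[
\frac{U(X(t))-U(0)}{X(t)^\alpha}\ge t_1e^{\alpha y-h(y)}\to\infty\quad\text{along }y=y_k .
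\]
So $u$ is not H\"older continuous in any neighborhood of the origin.
\end{proof}

\end{document}
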